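\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{H}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}

\title{Abelian covers and the level $L$ mapping class group,\\ one character at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putman determined the first homology of the mapping class group and of its level $L$ subgroup with coefficients
in the rational homology of the universal abelian $\Z/L$-cover, for surfaces of genus $g \geq 4$ with one marked point
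or one boundary component. We give a short proof of his theorems that also covers $g=3$. Once the
coefficients are split according to the characters of the deck group, the problem reduces to the action of a chain of
Dehn twists on the ordinary homology of a subsurface.
\end{abstract}

\section{Introduction}

Write $\Sigma_g$ for a closed oriented surface of genus $g$ and $\Sigma_{g,b}$ for the compact oriented surface of genus $g$ with $b$
boundary components. We consider two mapping class groups: $\Mod_g^1$, for $\Sigma_g$ with one marked point, and $\Mod_{g,1}$,
for $\Sigma_{g,1}$ with its boundary fixed pointwise. Fix $L \geq 2$ and put $H_L = \HH_1(\Sigma_g;\Z/L) = \HH_1(\Sigma_{g,1};\Z/L)$.
The {\em level $L$ subgroups} $\Mod_g^1(L)$ and $\Mod_{g,1}(L)$ consist of the mapping classes that act trivially on $H_L$.

\paragraph{Twisted coefficient systems.}
The first homology of these groups is well understood when the coefficients come from the symplectic group. Morita \cite{Morita}
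treated the standard representation of the full mapping class group, and Hain \cite{Hain} treated all algebraic representations
of $\Sp_{2g}$ at every level. Finite covers of the surface provide coefficients that do not come from the symplectic group. For
abelian covers these are the Prym representations, whose images were studied by Looijenga \cite{Looijenga}.

\paragraph{The universal abelian $\Z/L$-cover.}
Let $K_g$ and $K_{g,1}$ be the kernels of the maps from $\pi_1(\Sigma_g)$ and $\pi_1(\Sigma_{g,1})$ to $H_L$, the basepoints being
the marked point and a point of the boundary. These subgroups are characteristic, so $\Mod_g^1$ acts on $\HH_1(K_g;\Q)$ and
$\Mod_{g,1}$ acts on $\HH_1(K_{g,1};\Q)$. The two vector spaces are the first homology groups of the regular covers with deck group $H_L$.

\paragraph{Statements of theorems.}
For $g \geq 4$, the next three results are the main theorems of Putman's paper \cite{PutmanAbelian}. They were a step in his
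calculation of the second rational homology of the level $L$ subgroup \cite{PutmanH2}. Denote by $\tau(L)$ the number of positive divisors of $L$.

\begin{maintheorem}\label{thm:A}
If $g \geq 3$ and $L \geq 2$, then $\HH_1(\Mod_g^1;\HH_1(K_g;\Q)) \cong \Q^{\tau(L)}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
If $g \geq 3$ and $L \geq 2$, then there is a $\Mod_g^1$-equivariant isomorphism
\[\HH_1(\Mod_g^1(L);\HH_1(K_g;\Q)) \cong \Q[H_L].\]
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
If $g \geq 3$ and $L \geq 2$, then both $\HH_1(\Mod_{g,1};\HH_1(K_{g,1};\Q))$ and
$\HH_1(\Mod_{g,1}(L);\HH_1(K_{g,1};\Q))$ are isomorphic to $\Q$.
\end{maintheorem}

\paragraph{Comments on the proofs.}
We keep the frame of \cite{PutmanAbelian}: split off the homology of the base surface, compare the two covers by an exact
sequence, use the point-pushing subgroup, and obtain Theorem \ref{thm:A} from Theorem \ref{thm:B} by counting orbits.
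The bulk of that paper (\S\S 5--8) is a calculation with generators and relations. It identifies the kernel of an equivariant
intersection pairing and shows that this kernel dies in the homology of the level $L$ subgroup.

We replace all of this by a dimension count. On the summand belonging to a nontrivial character $\chi$ of $H_L$,
the point-pushing subgroup acts by scalars. As a result, the contribution of $\chi$ to Theorem \ref{thm:B} is bounded by the dimension
of a space of invariant bilinear pairings. Removing one band from $\Sigma_{g,1}$ makes $\chi$ trivial without changing the twisted first homology,
and on what remains the only invariant pairings are the multiples of the intersection form. Each $\chi$ thus contributes at most one
dimension. The exact sequence forces it to contribute exactly one, and this equality gives Theorem \ref{thm:C} as well.

Apart from textbook material, the only result we quote is Hain's Theorem \ref{thm:hain}. It concerns only the trivial and standard
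representations, and it is also an input to \cite{PutmanAbelian}.

\paragraph{Some related results.}
Putman \cite[Theorem C]{PutmanStable} later extended Theorem \ref{thm:C} to higher degrees using homological stability; in degree one,
that result requires $g \geq 23$. Zhong \cite{Zhong} used it together with Hodge theory to treat tensor powers of the Prym
representations in large genus. Minahan and Putman \cite{MinahanPutman} adapted the method of generators and relations to the Torelli
group and the infinite abelian cover, which we do not consider.

Decomposing by characters and acting by twists about curves that lift are standard tools for Prym representations
\cite{Looijenga, PutmanStable}, and the transvection argument in \S\ref{sec:key} is classical. The coinvariants of the tensor
square, which we bound in Lemma \ref{lem:key}, are identified in a footnote to the introduction of \cite{PutmanStable}.
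Our contribution is the observation that these elementary ingredients suffice for all three theorems.

\paragraph{Outline of paper.}
Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:modules} we decompose the coefficients and state the key lemma.
The main theorems are deduced from it in \S\ref{sec:main}, and it is proved in \S\ref{sec:key}.

\paragraph{Notation and conventions.}
We always assume $g \geq 2$, and we write $\Sigma_g = \Sigma_{g,1} \cup D$ with $D$ a disc. One point of $\partial D$ serves as
the basepoint of both surfaces and as the marked point. Set
\[F = \pi_1(\Sigma_{g,1}), \qquad \pi = \pi_1(\Sigma_g), \qquad H = \HH_1(\Sigma_g;\Q) = \HH_1(\Sigma_{g,1};\Q), \qquad \Gamma = \Mod_g^1(L).\]
The coinvariants of a $G$-module $M$ are written $M_G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group homology}

We use the following facts from \cite[Chapters III and VII]{Brown}. Let $N$ be a normal subgroup of a group $G$, and let $M$ be a $\Q[G]$-module.

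\paragraph{Conjugation.}
An element $x \in G$ acts on $\HH_*(N;M)$ by conjugating $N$ and multiplying $M$ by $x$. This action is trivial when $x \in N$, and it
commutes with the connecting maps of short exact sequences of $G$-modules.

\paragraph{The Hochschild--Serre sequence.}
There is an exact sequence
\begin{equation}\label{eq:five}
\HH_1(N;M)_G \longrightarrow \HH_1(G;M) \longrightarrow \HH_1(G/N;M_N) \longrightarrow 0.
\end{equation}
When $G/N$ is finite, the first map is an isomorphism:
\begin{equation}\label{eq:finite}
\HH_1(G;M) \cong \HH_1(N;M)_G.
\end{equation}

\paragraph{Shapiro's lemma.}
There is an isomorphism $\HH_1(N;\Q) \cong \HH_1(G;\Q[G/N])$, natural with respect to automorphisms of $G$ that preserve $N$.

\subsection{The mapping class group}

Except for Theorem \ref{thm:hain}, the facts below can be found in \cite{FarbMargalit}.

\paragraph{Dehn twists.}
Let $\omega$ be the algebraic intersection form of an oriented surface. We choose the handedness of Dehn twists so that the twist
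about a simple closed curve $c$ acts on first homology by
\begin{equation}\label{eq:twist}
T_c^k(x) = x + k\,\omega(c,x)\,c \qquad (k \in \Z).
\end{equation}
In particular, $T_c^L \in \Mod_{g,1}(L)$ for every simple closed curve $c$ on $\Sigma_{g,1}$. Both $\Mod_{g,1}$ and $\Mod_g^1$ surject onto $\Sp_{2g}(\Z)$,
so they act transitively on the primitive vectors of $\HH_1(\Sigma_g;\Z)$ and of its dual.

\paragraph{Capping and point-pushing.}
Let $\beta = \partial \Sigma_{g,1}$. Extension by the identity over $D$ gives a central extension
\begin{equation}\label{eq:cap}
1 \longrightarrow \langle T_\beta \rangle \longrightarrow \Mod_{g,1} \longrightarrow \Mod_g^1 \longrightarrow 1
\end{equation}
with $\langle T_\beta \rangle \cong \Z$, in which the preimage of $\Gamma$ is $\Mod_{g,1}(L)$. The twist $T_\beta$ acts on $F$ as conjugation by the boundary loop or its inverse.

The Birman exact sequence embeds $\pi$ in $\Mod_g^1$ as a normal subgroup, the {\em point-pushing subgroup}. We normalize the embedding so that
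the mapping class $x \in \pi$ acts on $\pi$ by $y \mapsto xyx^{-1}$. Then $\pi < \Gamma$, and conjugation by $f \in \Mod_g^1$ on this subgroup
is the usual action of $f$ on $\pi$.

\paragraph{Symplectic coefficients.}
The next theorem is part of \cite[Proposition 5.2]{Hain}. It is stated there for cohomology, which is equivalent because $H$ is self-dual.

\begin{theorem}[Hain]\label{thm:hain}
Let $g \geq 3$, and let $G$ be one of $\Mod_g^1$, $\Mod_g^1(L)$, $\Mod_{g,1}$, $\Mod_{g,1}(L)$. Then $\HH_1(G;\Q) = 0$ and $\HH_1(G;H) \cong \Q$.
\end{theorem}

\section{The coefficient modules}\label{sec:modules}

\subsection{Homology of the two covers}

The boundary loop lies in $[F,F] < K_{g,1}$, so $T_\beta$ acts trivially on $\HH_1(K_{g,1};\Q)$. By \eqref{eq:cap}, we may therefore
regard the homology groups of both covers as $\Mod_g^1$-modules.

Let $I$ be the augmentation ideal of $\Q[H_L]$. The splitting $\Q[H_L] = \Q \oplus I$, with $\Q$ spanned by the sum of the elements of $H_L$,
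is preserved by translations and by automorphisms of $H_L$. Shapiro's lemma thus gives decompositions of $\Mod_g^1$-modules
\begin{equation}\label{eq:split}
\HH_1(K_{g,1};\Q) = H \oplus C_{g,1} \quad \text{and} \quad \HH_1(K_g;\Q) = H \oplus C_g,
\end{equation}
where $C_{g,1} = \HH_1(F;I)$ and $C_g = \HH_1(\pi;I)$.

\begin{lemma}\label{lem:ses}
There is an exact sequence of $\Mod_g^1$-modules
$0 \rightarrow I \rightarrow C_{g,1} \rightarrow C_g \rightarrow 0$.
\end{lemma}
\begin{proof}
Take the long exact sequence of the pair $(\Sigma_g,\Sigma_{g,1})$ with local coefficients $I$. Poincar\'e duality gives
$\HH_2(\Sigma_g;I) \cong I^{\pi} = 0$. By excision, the relative homology is $\HH_*(D,\partial D;I)$, which is $I$ in degree $2$ and zero otherwise.
Elements of $\Mod_{g,1}$ extend by the identity over $D$, so they act on this copy of $I$ through their action on $H_L$.
\end{proof}

\subsection{Characters and point-pushing}

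For a character $\chi\colon H_L \rightarrow \C^\times$, let $\C_\chi$ be the corresponding one-dimensional representation of $F$ and of $\pi$. Define
\[V_\chi = \HH_1(F;\C_\chi) \quad \text{and} \quad W_\chi = \HH_1(\pi;\C_\chi).\]
We have $I \otimes \C = \bigoplus_{\chi \neq 1} \C_\chi$, and the level $L$ subgroups act as the identity on these coefficients. Hence, as $\Gamma$-modules,
\begin{equation}\label{eq:characters}
C_{g,1} \otimes \C = \bigoplus_{\chi \neq 1} V_\chi \quad \text{and} \quad C_g \otimes \C = \bigoplus_{\chi \neq 1} W_\chi.
\end{equation}
The surjection of Lemma \ref{lem:ses} induces a $\Gamma$-equivariant surjection $V_\chi \rightarrow W_\chi$ for each $\chi \neq 1$.

\begin{lemma}\label{lem:push}
For $\chi \neq 1$, the vector space $\HH_1(\Gamma;W_\chi)$ is a quotient of $(V_{\chi^{-1}} \otimes V_\chi)_\Gamma$.
\end{lemma}
\begin{proof}
Let $x \in \pi$. Conjugation by $x$ on $\pi$, combined with multiplication by $\chi(x)$ on $\C_\chi$, induces the identity on $W_\chi$.
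The mapping class $x \in \Gamma$ performs the same conjugation but fixes $\C_\chi$. It therefore acts on $W_\chi$ as the scalar $\chi(x)^{-1}$.

In particular $(W_\chi)_\pi = 0$, so by \eqref{eq:five} the group $\HH_1(\Gamma;W_\chi)$ is a quotient of $\HH_1(\pi;W_\chi)_\Gamma$.
Moreover, since $\pi$ acts by the scalars $\chi^{-1}$, the bar complex of $\pi$ with coefficients in $W_\chi$ is the bar complex with coefficients
in $\C_{\chi^{-1}}$ tensored over $\C$ with the vector space $W_\chi$. An element $f \in \Gamma$ acts on it by
$[x_1|\cdots|x_k] \otimes w \mapsto [f(x_1)|\cdots|f(x_k)] \otimes f(w)$. Thus
\[\HH_1(\pi;W_\chi) \cong W_{\chi^{-1}} \otimes W_\chi\]
with the diagonal action of $\Gamma$, and this module is a quotient of $V_{\chi^{-1}} \otimes V_\chi$.
\end{proof}

\subsection{The key lemma}

It remains to understand two spaces of coinvariants. The following lemma does this, and we prove it in \S\ref{sec:key}.

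\begin{lemma}\label{lem:key}
If $g \geq 2$ and $\chi \neq 1$, then $(V_\chi)_\Gamma = 0$ and $\dim_\C (V_{\chi^{-1}} \otimes V_\chi)_\Gamma \leq 1$.
\end{lemma}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{The dimension count}

\begin{theorem}\label{thm:count}
Let $g \geq 3$. Then $(C_{g,1})_\Gamma = 0$ and $\HH_1(\Gamma;C_{g,1}) = 0$, and $\HH_1(\Gamma;C_g) \cong I$ as $\Mod_g^1$-modules.
\end{theorem}
\begin{proof}
Extension of scalars from $\Q$ to $\C$ commutes with homology. So \eqref{eq:characters} and Lemmas \ref{lem:push} and \ref{lem:key} give
$(C_{g,1})_\Gamma = 0$ and
\[\dim_\Q \HH_1(\Gamma;C_g) = \sum_{\chi \neq 1} \dim_\C \HH_1(\Gamma;W_\chi) \leq |H_L| - 1 = \dim_\Q I.\]
Since $\Gamma$ acts trivially on $I$, Lemma \ref{lem:ses} yields an exact sequence of $\Mod_g^1$-modules
\[\HH_1(\Gamma;\Q) \otimes I \longrightarrow \HH_1(\Gamma;C_{g,1}) \longrightarrow \HH_1(\Gamma;C_g)
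\stackrel{\partial}{\longrightarrow} I \longrightarrow (C_{g,1})_\Gamma = 0.\]
The map $\partial$ is onto, so the inequality makes it an isomorphism. The leftmost term vanishes by Theorem \ref{thm:hain}, and
hence $\HH_1(\Gamma;C_{g,1}) = 0$.
\end{proof}

\begin{remark}
The isomorphism $\HH_1(\Gamma;C_g) \cong I$ did not use Theorem \ref{thm:hain}, so it holds for $g=2$ as well.
\end{remark}

\subsection{Surfaces with boundary}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply \eqref{eq:five} to the central subgroup $\langle T_\beta \rangle \cong \Z$ of $\Mod_{g,1}(L)$, which acts trivially on $C_{g,1}$. We get an exact sequence
\[(C_{g,1})_\Gamma \longrightarrow \HH_1(\Mod_{g,1}(L);C_{g,1}) \longrightarrow \HH_1(\Gamma;C_{g,1}).\]
The outer terms vanish by Theorem \ref{thm:count}, so the middle one does too. Then $\HH_1(\Mod_{g,1};C_{g,1}) = 0$ by \eqref{eq:finite}.
For both groups, only the summand $H$ in \eqref{eq:split} contributes, and by Theorem \ref{thm:hain} it contributes $\Q$.
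\end{proof}

\subsection{Closed surfaces}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:split} and Theorem \ref{thm:count}, we have an isomorphism of $\Mod_g^1$-modules
\[\HH_1(\Gamma;\HH_1(K_g;\Q)) \cong \HH_1(\Gamma;H) \oplus I.\]
Theorem \ref{thm:hain} and \eqref{eq:finite} show that $\HH_1(\Gamma;H)$ is one-dimensional and has nonzero $\Mod_g^1$-coinvariants.
It is therefore the trivial module, and $\Q \oplus I = \Q[H_L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:finite} and Theorem \ref{thm:B}, the group in question is $\Q[H_L]_{\Mod_g^1}$. Its dimension is the number of $\Mod_g^1$-orbits in $H_L$.
Let $a,b$ be two members of a basis of $\HH_1(\Sigma_g;\Z)$. Transitivity on primitive vectors shows that each orbit contains the reduction of $ka$ for some $k \in \Z$.
This is also the reduction of $ka+Lb$, which is $d = \gcd(k,L)$ times a primitive vector. So each orbit contains the reduction of $da$ for a positive
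divisor $d$ of $L$. These $\tau(L)$ elements have the distinct orders $L/d$, so they lie in distinct orbits.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Fix $\chi \neq 1$. We first trade the twisted homology of $\Sigma_{g,1}$ for the ordinary homology of a subsurface, and then compute there.

\begin{step}
There is a subsurface $S \cong \Sigma_{g-1,2}$ of $\Sigma_{g,1}$, together with isomorphisms from $\HH_1(S;\C)$ to $V_\chi$ and to $V_{\chi^{-1}}$
that commute with $T_c^L$ for every simple closed curve $c$ in the interior of $S$.
\end{step}

View $\chi$ as a character of $\HH_1(\Sigma_{g,1};\Z)$. Its image is finite cyclic, so by the Smith normal form some basis of $\HH_1(\Sigma_{g,1};\Z)$ has
all but one of its members in $\ker\chi$. Thus $\chi(x) = \zeta^{\phi(x)}$ for some $\zeta \neq 1$ and some surjection $\phi\colon \HH_1(\Sigma_{g,1};\Z) \rightarrow \Z$.

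Present $\Sigma_{g,1}$ as a disc containing the basepoint with $2g$ bands attached. Counting signed passages over the last band also defines a surjection onto $\Z$.
Since $\Mod_{g,1}$ acts transitively on such surjections, we can choose the presentation so that this count is $\phi$. Let $S$ be the union of the disc
and the other $2g-1$ bands. It is obtained by cutting $\Sigma_{g,1}$ along a nonseparating arc, so $S \cong \Sigma_{g-1,2}$.

The bands give a free basis $x_1,\ldots,x_{2g}$ of $F$ in which $x_1,\ldots,x_{2g-1}$ is a free basis of $\pi_1(S)$. We have $\chi(x_i) = 1$ for $i < 2g$ and $\chi(x_{2g}) \neq 1$.
Computing with the associated wedge of circles, $V_\chi$ is the kernel of the boundary map $\C^{2g} \rightarrow \C$. This map sends the $i$th edge to zero exactly when $\chi(x_i) = 1$, so its kernel
is spanned by the first $2g-1$ edges. In other words, the inclusion of $S$ induces an isomorphism
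\[\HH_1(S;\C) = \HH_1(\pi_1(S);\C_\chi) \stackrel{\cong}{\longrightarrow} \HH_1(F;\C_\chi) = V_\chi.\]
The same holds for $\chi^{-1}$. If $c$ lies in the interior of $S$, then $T_c^L \in \Mod_{g,1}(L)$ preserves $S$ and fixes the basepoint and the coefficients.
So it commutes with both isomorphisms.

\medskip

Put $U = \HH_1(S;\C)$, and let $\Lambda < \Mod_{g,1}(L)$ be generated by the $T_c^L$ with $c$ in the interior of $S$. By Step 1, the spaces
$(V_\chi)_\Gamma$ and $(V_{\chi^{-1}} \otimes V_\chi)_\Gamma$ are quotients of $U_\Lambda$ and $(U \otimes U)_\Lambda$, respectively. The dual of $(U \otimes U)_\Lambda$
is the space of $\Lambda$-invariant bilinear forms on $U$. The next step therefore finishes the proof.

\begin{step}
We have $U_\Lambda = 0$, and every $\Lambda$-invariant bilinear form $B$ on $U$ is a multiple of $\omega$.
\end{step}

The surface $S$ is a regular neighborhood of a chain of $2g-1 \geq 3$ simple closed curves $c_1,\ldots,c_{2g-1}$ (see \cite[\S 4.4]{FarbMargalit}). Their classes
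form a basis of $U$, and we orient them so that $\omega(c_i,c_{i+1}) = 1$. Each $c_i$ then has a partner $d_i \in U$ with $\omega(c_i,d_i) = 1$, namely $c_{i+1}$ or $-c_{i-1}$.
By \eqref{eq:twist}, we have $T_{c_i}^L(d_i) - d_i = L c_i$. Hence $U_\Lambda = 0$.

Invariance of $B$ gives $B(T_{c_i}^L x, y) = B(x, T_{c_i}^{-L} y)$ for all $x,y \in U$. By \eqref{eq:twist}, this says that
\[\omega(c_i,x)\,B(c_i,y) = -\omega(c_i,y)\,B(x,c_i).\]
Put $\lambda_i = -B(d_i,c_i)$. Taking first $x = d_i$ and then $y = d_i$, we find that
\[B(c_i,y) = \lambda_i\,\omega(c_i,y) \quad \text{and} \quad B(x,c_i) = \lambda_i\,\omega(x,c_i) \qquad (x,y \in U).\]
In particular $\lambda_i = B(c_i,c_{i+1}) = \lambda_{i+1}$. So all the $\lambda_i$ are equal, and $B = \lambda_1 \omega$ because the $c_i$ span $U$. \qed

\end{document}
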